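\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnstr}{Construction}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{\textbf{The Column Length Needed for Optimal Rebuilding\\ of Multiple Erasures in MDS Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with $k$ information nodes and $r$ parity nodes has to access at least an $e/r$ fraction of its surviving elements in order to rebuild $e$ erased nodes. Zigzag codes meet this bound for all $e$ simultaneously, for systematic erasures, with columns of length $r^{k-1}$. For a single erasure, a length of about $r^{k/r}$ is necessary and sufficient. How long must the columns be for multiple erasures?

Let $p^*$ be the smallest column length that permits optimal rebuilding of every set of at most $h$ nodes, systematic or parity. We prove that
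$$\ln p^*=\Theta\Big(\frac kh\,\ln\frac r{r-h}\,\ln r\Big)$$
for all $k\ge 3r$ and $1\le h<r$. The proof has two parts. (i) We construct codes that reduce the exponent of zigzag codes by a factor of order $r/\ln r$ and rebuild every erasure pattern optimally. (ii) We prove a lower bound of the same order, which also holds for nonlinear codes. When $r$ and $k/r$ grow, the leading constant is $1$ if $r-h\ge r^{1-o(1)}$, and it lies between $1/4$ and $1$ in all cases.
\end{abstract}

\section{Introduction}

An $(n,k)$ MDS (maximum distance separable) array code stores a $p\times n$ array, one column per node, so that any $k$ columns determine the whole array. The entries are called \emph{elements}, and the column length $p$ is also known as the sub-packetization. Such a code survives $r=n-k$ erasures, but most failures involve fewer nodes. The \emph{rebuilding ratio} is the fraction of the surviving elements that is accessed to recover the erased nodes. For $e$ erasures it is at least $e/r$ \cite{Dimakis,Cadambe,WTB}.

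Wang, Tamo and Bruck \cite{WTB} proved that zigzag codes attain the ratio $e/r$ for every set of $e$ systematic nodes and every $e\le r$. Their theorem is stated for prime $r$ and a large enough field, and it uses $p=r^{k-1}$ rows. Since a node holds a bounded number of elements, the column length limits the size of the system. So it is natural to ask how small $p$ can be.

For example, let the rows be indexed by pairs $(x_1,x_2)\in\{0,\dots,r-1\}^2$, with $r$ parity-check equations per row. The equations of a row involve the $n$ elements of that row. If $x_1=0$ they also involve the elements of node $1$ in all rows $(*,x_2)$, and if $x_2=0$ the elements of node $2$ in all rows $(x_1,*)$. We say that node $i$ \emph{owns} the value $0$ of digit $i$. With generic coefficients, the rows with $x_i=0$ rebuild node $i$. The other values of a digit can be given to other nodes, so one digit serves $r$ nodes. Now erase both nodes. Their two sets of rows overlap, and together they supply $(2r-1)r$ equations for $2r^2$ unknowns. If each of the two nodes also owns the value $1$, then row $(1,1)$ supplies the missing equations. The price is that a digit now serves only $r/2$ nodes. Our problem is to find how this price grows with the number of erasures.

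The case of one erasure is well understood. A lower bound $p\ge r^{(k-1)/r}$ was proved in \cite{TWB} and sharpened in \cite{BVK}. The length $r^{\lceil n/r\rceil}$ is attained in \cite{YBaccess,SVK,LTT} by sharing digits among nodes.

For multiple erasures, Ye and Barg \cite{YB} gave explicit codes with optimal access for all nodes and all $e$, with $p=\operatorname{lcm}(1,\dots,r)^n$. For a single value of $e$ dividing $r$, the length $(r/e)^n$ suffices \cite{LGWZ}. If only the transmitted information is counted, then $\operatorname{lcm}(1,\dots,r)\,r^n$ suffices for all $e$ \cite{Zhang}, and $r(r-e+1)^{\lceil n/2\rceil}$ for a given $e$ \cite{ZLH}. These papers also allow fewer helper nodes. In all of them $\ln p$ is at least an absolute constant times $n$, however large $r$ is. Optimal access in the more restrictive cooperative model is studied in \cite{ZXL}.

The closest lower bounds are due to Wang, Zhang and Hu \cite{WZH}. For linear codes that optimally rebuild every set of $e$ nodes, they obtain roughly $p\ge(r/e)^{n/r}$, together with a refinement that is at most $(r/e)^{\lceil 2n/r\rceil}$. For a code that handles all $e$, the best known bound on $\ln p$ was therefore of order $(n/r)\ln r$, while the best construction gave order $n\ln r$.

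We show that the correct order is $(n/r)\ln^2r$. The contributions are as follows.
\begin{itemize}
\item For all $n>r>h\ge1$ we construct MDS codes that optimally rebuild every set of at most $h$ nodes, with $\ln p=O\big(\frac nh\ln\frac r{r-h}\ln r\big)$. The constant tends to $1$ as $r$ and $n/r$ grow.
\item For $k\ge3r$ we prove a lower bound of the same order. It allows nonlinear codes, and different accessed rows in different nodes.
\item The bounds agree asymptotically when $r-h\ge r^{1-o(1)}$. In particular, for $h=o(r)$ the exponent is asymptotically the same as for one erasure. For $h=r-1$ it is larger by a factor of order $\ln r$, so the length $r^{O(n/r)}$ cannot serve all erasure patterns.
\end{itemize}

Section \ref{sec2} defines the problem and states the main theorem. Section \ref{sec3} proves the lower bound, and Section \ref{sec4} gives the construction. Section \ref{sec5} lists what remains open.

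\section{Problem Settings}\label{sec2}

Notations: We write $[i]=\{1,\dots,i\}$. The letter $e$ always denotes a number of erasures. The \emph{density} of a family of $e$-subsets of $[N]$ is its size divided by $\binom Ne$. All implied constants are absolute.

An $(n,k)$ MDS array code with $p$ rows over a finite alphabet $F$, $|F|\ge2$, is a set of $|F|^{kp}$ arrays of size $p\times n$ in which any $k$ columns determine the array. We assume $r=n-k\ge2$. A set $E$ of $e$ nodes is \emph{rebuilt optimally} if its columns are determined by a fixed set of at most $\frac er\,p(n-e)$ elements of the other nodes. For $e=r$ this always holds.

For $1\le h\le r-1$, let $p^*(n,k,h)$ be the least $p$ for which some MDS array code optimally rebuilds every set of at most $h$ nodes. Put
$$\Lambda_h=\ln\frac r{r-h},\qquad \Lambda'_h=\min\Big\{\Lambda_h,\ \frac12\ln r\Big\}.$$
By convexity $\Lambda_h/h$ increases with $h$, and
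\begin{equation}\label{eqconv}
\frac1r\le\frac{\Lambda_h}h\le\frac{\ln r}{r-1},\qquad \Lambda'_h(\ln r-\Lambda'_h)\ge\frac14\Lambda_h\ln r .
\end{equation}

\begin{thm}\label{main}
(i) For all $r\ge2$, $k\ge3r$ and $1\le h\le r-1$,
$$\ln p^*(n,k,h)=\Theta\Big(\frac kh\Lambda_h\ln r\Big).$$
(ii) If $r\to\infty$ and $k/r\to\infty$, then uniformly in $h$,
$$(1-o(1))\frac kh\Lambda'_h(\ln r-\Lambda'_h)\le\ln p^*(n,k,h)\le(1+o(1))\frac kh\Lambda_h\ln r .$$
\end{thm}

The two sides of (ii) are asymptotically equal when $\Lambda_h=o(\ln r)$. For $h=r-1$, which is the setting of \cite{WTB}, they are $(\frac14-o(1))\frac kr\ln^2r$ and $(1+o(1))\frac kr\ln^2r$.

\section{Lower Bounds}\label{sec3}

We first show that every optimal rebuilding scheme gives rise to maps between the rows of one node. Then we prove a sampling inequality. Finally we apply it to a random walk that uses these maps.

Throughout this section, $1\le e\le r-1$, $k\ge3r$ and $N=k-1$. We consider an MDS array code that optimally rebuilds every $e$-subset of $[N]$. The letters $E$ and $E'$ denote such subsets. Let $U_E$ be the set of surviving elements that are \emph{not} accessed when $E$ is rebuilt, and let $T_E\subseteq[p]$ be the set of rows of node $n$ that belong to $U_E$.

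\subsection{Maps Between Rows}

The next lemma extends the intersection arguments of \cite{TWB,BVK,WZH}.

\begin{lem}\label{maps}
We have $|T_E|=(1-e/r)p$. Moreover, there are maps $\varphi_{E,i}:[p]\to[p]\setminus T_E$, for $i\in E$, such that
\begin{enumerate}
\item[(a)] $\sum_{i\in E}|\varphi_{E,i}^{-1}(a)|=r$ for every $a\notin T_E$;
\item[(b)] if $b\in T_{E'}$ and $i\notin E'$, then $\varphi_{E,i}(b)\in T_{E'}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $c$ be a uniformly random codeword. For a set $X$ of elements put
$$\rho(X)=|X|-kp+H(c_{X^c}),$$
where $X^c$ is the set of all other elements and the entropy is to base $|F|$. For a linear code, this is the rank of the corresponding columns of the parity-check matrix. The function $\rho$ is submodular, nondecreasing and at most $rp$. By the MDS property, $\rho(X)=|X|$ if $X$ lies within $r$ nodes.

Since the accessed elements determine the erased ones, adding the $ep$ erased elements to $U_E$ raises $\rho$ by $ep$. One element raises $\rho$ by at most $1$. Hence by submodularity
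\begin{equation}\label{eqind}
\rho(U\cup Y)=\rho(U)+|Y|
\end{equation}
for every $U\subseteq U_E$ and every set $Y$ of elements of the nodes in $E$.

Suppose $X$ lies within a set $W$ of more than $r$ nodes. Keeping the $r$ nodes that contain the most elements of $X$ gives $\rho(X)\ge r|X|/|W|$. Call $X$ \emph{balanced on $W$} if equality holds. In that case $X$ has the same number $x$ of elements in every node of $W$, and $\rho(X)=rx$. Its restriction to more than $r$ nodes of $W$ is again balanced, with the same value of $\rho$. The function $\rho(X)-r|X|/|W|$ is nonnegative and submodular, so the sets balanced on $W$ are closed under union and intersection.

By \eqref{eqind} we have $\rho(U_E)\le(r-e)p$, and by optimality $|U_E|\ge(n-e)(r-e)p/r$. So $U_E$ is balanced on $[n]\setminus E$, and $|T_E|=(1-e/r)p$.

Fix $E$. Join $(i,b)\in E\times[p]$ to $a\notin T_E$ if every $T_{E'}$ with $i\notin E'$ that contains $b$ also contains $a$. We apply Hall's theorem with $r$ copies of each $a$. Both sides then have $ep$ vertices, and a perfect matching gives the required maps. We have to show that, for any $B_i\subseteq[p]$, the set $\bigcup_{i\in E}\{i\}\times B_i$ has at least $\sum_i|B_i|/r$ neighbors $a$.

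Let $V=\{k,\dots,n\}$, a set of $r+1$ nodes disjoint from $[N]$. Within the nodes $V\cup\{i\}$ form
$$X_i=\bigcup_{b\in B_i}\ \bigcap_{E':\,i\notin E',\ b\in T_{E'}}U_{E'},$$
where an empty intersection consists of all elements of these nodes. Then $X_i$ is balanced on $V\cup\{i\}$. Let $C_i$ be its set of rows in node $n$, and let $Y_i$ be its part in node $i$. Thus $|Y_i|=|C_i|\ge|B_i|$. With $C=\bigcup_iC_i$, the set of neighbors is $C\setminus T_E$.

The set $X=\bigcup_i(X_i\setminus Y_i)$ is balanced on $V$, so $\rho(X)=r|C|$. Put $Y=\bigcup_iY_i$. As $\rho(X_i\setminus Y_i)=\rho(X_i)$ for each $i$, submodularity gives $\rho(X\cup Y)=\rho(X)$. The set $X\cap U_E$ is also balanced on $V$. By \eqref{eqind},
$$r|C|\ge\rho\big((X\cap U_E)\cup Y\big)=r|C\cap T_E|+\sum_{i\in E}|C_i| .$$
Therefore $r|C\setminus T_E|\ge\sum_i|B_i|$.
\end{IEEEproof}

For $e=1$ we recover the bound of \cite{TWB}, without assuming linearity.

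\begin{cor}\label{single}
If $e=1$, then $p\ge r^{(k-1)/r}$.
\end{cor}

\begin{IEEEproof}
Let $S_i=[p]\setminus T_{\{i\}}$. The map $\varphi_{\{i\},i}$ is $r$-to-one onto $S_i$. For $j\ne i$, the preimages of a row of $S_j$ lie in $S_j$ by (b). By induction, any $u$ of the sets $S_i$ have at most $p/r^u$ common rows. Since $|S_i|=p/r$, some row lies in at least $(k-1)/r$ of them.
\end{IEEEproof}

\subsection{A Sampling Inequality}

Let $I$ be a small random set of nodes, and let $X$ be a random $e$-set that avoids $I$. The next lemma limits how well $X$ can be predicted from a short description of $I$. It is an inequality of hypercontractive type (see \cite{AG}), and we prove it directly.

\begin{lem}\label{sample}
Let $t$ be a positive integer and let $s>1$, $D\ge1$ be real numbers with
\begin{equation}\label{eqcond}
\frac t{N-e}\le\frac{\exp(-D-1)}{4sD},\qquad \theta:=\frac e{(N-e-t)D}<1 .
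\end{equation}
Let $I$ be a uniform $t$-subset of $[N]$, and let $X$ be a uniform $e$-subset of $[N]\setminus I$. Let $A$ be a random variable with values in $[p]$ that is independent of $X$ given $I$. If $\cQ_1,\dots,\cQ_p$ are families of $e$-sets, each of density at most $q$, then
$$\Pr(X\in\cQ_A)\le q^{1-1/s}\big((N+1)p\big)^\theta .$$
\end{lem}

\begin{IEEEproof}
Write $H_2$ for the binary entropy and $d(m\|\beta)$ for the binary relative entropy, both with natural logarithms. We start with a numerical fact. Let $0<\beta\le t/(N-e)$, $0\le m\le1$, $0<\sigma\le s$, and $\delta=(m-\beta)/(1-\beta)$. Then
\begin{equation}\label{eqnum}
(1-\delta)^\sigma\le1-\sigma\delta+\frac{\sigma\,d(m\|\beta)}{(1-\beta)D}.
\end{equation}
To see this, put $m_0=1/(4sD)$, so that $\beta\le m_0\exp(-D-1)$. If $m\ge m_0$, then
$$d(m\|\beta)\ge m\ln\frac m\beta-(m-\beta)\ge(m-\beta)D,$$
and the right side of \eqref{eqnum} is at least $1$. If $m<m_0$, then $d(m\|\beta)\ge(m-\beta)^2/(2m_0)$, because the second derivative of $d(\cdot\|\beta)$ is at least $1/m_0$ on $(0,m_0]$. Also $\sigma\delta\ge-1$, so
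$$(1-\delta)^\sigma\le\exp(-\sigma\delta)\le1-\sigma\delta+\sigma^2\delta^2 .$$
Now \eqref{eqnum} follows from $2\sigma m_0/(1-\beta)\le1/D$.

Fix $a\in[p]$ and put $f(I)=\Pr(A=a\mid I)/(N+1)$. For $|Y|\le e$ let $Z(Y)=\E[f(I)\mid I\cap Y=\emptyset]$. Consider a set $Y$ with $|Y|<e$ and $Z:=Z(Y)>0$. Put $N'=N-|Y|$ and $\beta=t/N'$. Let $\nu$ be the distribution proportional to $f$ on the $t$-subsets of $[N]\setminus Y$, and let $m_x=\nu(x\in I)$. Then
$$Z(Y\cup\{x\})=Z\,\frac{1-m_x}{1-\beta},\qquad \sum_{x\notin Y}m_x=t .$$
Since $\binom{N'}t\ge\exp(N'H_2(\beta))/(N+1)$, every value of $\nu$ is at most $\exp(-N'H_2(\beta))/Z$. So the entropy of $\nu$ is at least $N'H_2(\beta)+\ln Z$. It is also at most $\sum_xH_2(m_x)$. Hence
$$\sum_{x\notin Y}d(m_x\|\beta)=N'H_2(\beta)-\sum_{x\notin Y}H_2(m_x)\le\ln\frac1Z .$$
Average \eqref{eqnum} with $m=m_x$ over a uniform $x\notin Y$. The linear terms cancel, and
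$$\E_xZ(Y\cup\{x\})^\sigma\le Z^\sigma\Big(1+\frac{\sigma\ln(1/Z)}{(N'-t)D}\Big)\le Z(Y)^{\sigma(1-\theta/e)} .$$
The resulting inequality is trivial if $Z(Y)=0$.

The set $X$ is a uniform $e$-subset of $[N]$, and given $X$, the set $I$ is uniform in its complement. Expose $X$ one node at a time and apply the last inequality $e$ times. As $Z(\emptyset)\le1$, we get
$$\E Z(X)^s\le Z(\emptyset)^{s(1-\theta/e)^e}\le Z(\emptyset)^{s(1-\theta)} .$$
By H\"older's inequality,
$$\Pr(A=a,\ X\in\cQ_a)=(N+1)\,\E\big[Z(X)\mathbf 1_{X\in\cQ_a}\big]\le q^{1-1/s}(N+1)^\theta\Pr(A=a)^{1-\theta}.$$
Finally sum over $a$, using $\sum_a\Pr(A=a)^{1-\theta}\le p^\theta$.
\end{IEEEproof}

\subsection{The Bound for $e$ Erasures}

The idea is to start at a row that is left unaccessed for many sets $E$, and to apply random maps $\varphi_{E,i}$. By (a) the walk spreads out, so if $p$ is small it must soon reach a row that is accessed for many of those sets. By (b) the walk has affected only sets that contain a sampled node. Lemma \ref{sample} then shows that there must be many possible final rows.

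\begin{thm}\label{lower}
Let $r$ be larger than an absolute constant, $k\ge3r$ and $1\le e\le r-1$. If an MDS array code with $p$ rows optimally rebuilds every set of exactly $e$ among its first $k-1$ nodes, then
$$\ln(kp)\ge\Big(1-O\Big(\frac{\ln\ln r}{\ln r}\Big)\Big)\frac{k-1-e}e\,\Lambda'_e(\ln r-\Lambda'_e).$$
\end{thm}

\begin{IEEEproof}
Write $s=\ln r$, $\Lambda=\Lambda_e$ and $\Lambda'=\Lambda'_e$. Note that $\Lambda'\ge e/r$ and $\Lambda\le2\Lambda'$. By \eqref{eqconv} we may assume $\ln p\le Ns^2/(r-1)$, since otherwise there is nothing to prove. Set
$$\varepsilon=\frac{\exp(-\Lambda')}s,\qquad q_0=\exp(-\Lambda')+\frac{2\varepsilon e}r,\qquad t=\Big\lceil\frac2\varepsilon\ln(pr^3)\Big\rceil .$$

\textbf{The initial row.} Since $|T_E|=(1-e/r)p$, there is a row $b_0$ for which the family $G=\{E:b_0\in T_E\}$ has density $g\ge1-e/r=\exp(-\Lambda)$. For a row $a$ put
$$G_a=\{E\in G:a\in T_E\},\qquad q(a)=|G_a|/|G| .$$
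Let $\pi_i$ be the number of sets in $G$ that contain $i$, divided by $e|G|$. Put $J=\{i:\pi_i>2/N\}$ and $\lambda=\sum_{i\in J}(\pi_i-2/N)$. We show that $\lambda$ is small.

For a uniform $e$-set $E$ and $z\ge0$, expanding in powers of $z$ gives $\E(1+z)^{|E\cap J|}\le(1+z|J|/N)^e$. In particular $\E\exp|E\cap J|\le\exp(2e|J|/N)$. Conditioning on $E\in G$ and using Jensen's inequality, we get
$$e\sum_{i\in J}\pi_i=\E\big[\,|E\cap J|\ \big|\ E\in G\big]\le\ln\frac1g+\frac{2e|J|}N .$$
Hence $\lambda\le\Lambda/e\le s/(r-1)\le\varepsilon$, because $\varepsilon\ge1/(s\sqrt r)$.

\textbf{The walk.} Draw nodes $i_1,\dots,i_t$ independently and uniformly from $[N]$, and start at $b_0$. Suppose that before step $u$ the walk is at $b$, and let $i=i_u$. With probability $\min\{1,N\pi_i/2\}$, choose a uniform $E\in G$ containing $i$ and move to $\varphi_{E,i}(b)$. Otherwise do nothing. Stop at the first row $a$ with $q(a)<q_0$, or after $t$ steps. Let $A$ be the final row.

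In one step, each pair $(E,i)$ is used with probability at most $1/(2e|G|)$, and no pair is used with probability $(1+\lambda)/2$. Let $\mu_u$ be the maximum, over rows $a$, of the probability that the walk is at $a$ after $u$ steps and has not met a row with $q<q_0$. A move into $a$ must use a set $E\in G\setminus G_a$. For each such set, (a) allows $r$ choices of the node $i$ and the previous row. Since $q_0\ge1-e/r+2\varepsilon e/r$,
$$\mu_{u+1}\le\mu_u\Big(\frac{1+\lambda}2+\frac r{2e}(1-q_0)\Big)\le\mu_u\Big(1-\frac\varepsilon2\Big).$$
Therefore
\begin{equation}\label{eqstop}
\Pr\big(q(A)\ge q_0\big)\le p\exp(-\varepsilon t/2)\le r^{-3}\le gr^{-2}.
\end{equation}

\textbf{Counting the final rows.} Let $I$ be a uniformly chosen $t$-set containing $i_1,\dots,i_t$. By symmetry $I$ is a uniform $t$-subset of $[N]$. Draw a uniform $e$-subset $X$ of $[N]\setminus I$. If $X\in G$, then $X\in G_A$ by (b). Let $\cQ_a=G_a$ if $q(a)<q_0$, and let $\cQ_a$ be empty otherwise. These families have density at most $q_0g$, and by \eqref{eqstop},
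$$\Pr(X\in\cQ_A)\ge g(1-r^{-2}).$$

Take $D=s-\Lambda'-6\ln s$. We have $N-e\ge N/2$, and our assumption on $p$ gives
$$\frac t{N-e}=O\Big(\frac{s^3\exp(\Lambda')}r\Big)=O\Big(\frac{s^3}{\sqrt r}\Big),\qquad\text{while}\qquad\frac{\exp(-D-1)}{4sD}\ge\frac{s^4\exp(\Lambda')}{11r}.$$
So \eqref{eqcond} holds for large $r$. Lemma \ref{sample} yields $g(1-r^{-2})\le(q_0g)^{1-1/s}(kp)^\theta$, that is,
$$\theta\ln(kp)\ge\ln\frac1{q_0}-\frac1s\ln\frac1{q_0g}+\ln(1-r^{-2}).$$
Here $\ln(1/q_0)\ge\Lambda'-2e/(rs)\ge(1-2/s)\Lambda'$, and $\ln(1/(q_0g))\le\Lambda'+\Lambda\le3\Lambda'$. The last term is at least $-\Lambda'/s$. Consequently
$$\ln(kp)\ge\Big(1-\frac6s\Big)\Lambda'\,\frac{(N-e-t)D}e .$$
The theorem follows from the estimate on $t$ and from $s-\Lambda'\ge s/2$.
\end{IEEEproof}

\textbf{Remark:} Theorem \ref{lower} concerns one value of $e$, and it needs only erasures of systematic nodes. For $e=r/2$ it exceeds the exponent in \cite{WZH} by a factor of order $\ln r$, and for $e=r-1$ by a factor of order $r\ln^2r$.

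\section{Optimal Rebuilding with Short Columns}\label{sec4}

We first describe the code and reduce its rebuilding to a problem of moving loads between rows. Then we solve that problem for every erasure pattern. At the end we prove the MDS property and count the rows.

The sharing of digits is taken from the single-erasure codes \cite{YBaccess,SVK}, and the use of matchings with generic coefficients follows \cite{WTB}. The code of \cite{YB} rebuilds the erased nodes one after another. Here all erased nodes advance together in small steps, which is what allows many nodes to share a digit.

\subsection{Code Construction}

A row is a vector of digits, and each value of each digit is \emph{owned} by at most one node. For rows $a,b$ and a node $i$, write $a\to_ib$ if, in every digit where $a$ and $b$ differ, the value of $a$ is owned by $i$. This relation is reflexive and transitive.

Fix $n>r>h\ge1$ and an integer $L\ge16$. A \emph{layer of width $R$} consists of $\lceil n/R\rceil$ digits with $LR$ values each. The nodes are split into groups of at most $R$, one group per digit. Each node owns $L$ values of the digit of its group. One of these values is called \emph{spare}, and the other $L-1$ are called \emph{main}.

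\begin{cnstr}\label{cn}
Use the following digits, in this order.
\begin{enumerate}
\item Take $m=\big\lfloor\frac{L^2r}{L-1}\cdot\frac{\Lambda_h}h\big\rfloor+1$ \emph{initial} layers of width $Lr$.
\item For each $j=0,\dots,j^*$ take eight layers of width $2^jLr$, where $j^*\ge0$ is least with $2^{j^*}Lr\ge8n$.
\item Let $B$ be the total number of values of all the digits above, and let $M=1000\,nrB^2$. Take one \emph{last} digit with $Q=nM$ values, of which each node owns $M$.
\end{enumerate}
Let $p$ be the number of rows. Each row $a$ carries $r$ parity-check equations
$$\sum_{i=1}^n\ \sum_{b:\,a\to_ib}\xi_{a,u,i,b}\,c_{b,i}=0,\qquad u\in[r],$$
where $c_{b,i}$ is the element in row $b$ of node $i$. For now the coefficients $\xi_{a,u,i,b}$ are distinct indeterminates.
\end{cnstr}

\subsection{Rebuilding Algorithm}

Fix a set $E$ of $e\le h$ erased nodes. For each $i\in E$, place one unit of \emph{load of type $i$} on every row. A \emph{move} transfers some amount of load of type $i$ from a row $b$ to a row $a$ with $a\to_ib$.

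\begin{lem}\label{crit}
Suppose that a set $S$ of rows satisfies the following conditions.
\begin{enumerate}
\item[(C1)] If $a\in S$, $j\notin E$ and $a\to_jb$, then $b\in S$.
\item[(C2)] Some sequence of moves leaves total load $r$ on each row of $S$, and no load elsewhere.
\end{enumerate}
Then $|S|=ep/r$, and the equations of the rows in $S$ involve only the rows $S$ of the surviving nodes. Their $ep\times ep$ coefficient matrix on the erased elements has a determinant that is a nonzero polynomial over every field.
\end{lem}

\begin{IEEEproof}
The first claim is conservation of load, and the second is (C1). Follow the unit of type $i$ that starts on row $b$. By transitivity it ends on rows $a\in S$ with $a\to_ib$. Split the part that ends on $a$ evenly among the $r$ equations of $a$. This gives a doubly stochastic matrix supported on the nonzero entries of the coefficient matrix. By Hall's theorem these entries contain a perfect matching. As they are distinct indeterminates, the corresponding term of the determinant does not cancel.
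\end{IEEEproof}

\begin{lem}\label{flow}
For every nonempty $E$ with $|E|\le h$, there is a set $S$ satisfying (C1) and (C2).
\end{lem}

\begin{IEEEproof}
Neither $S$ nor the moves will depend on the digits in which no node of $E$ owns a value, so we drop those digits. There are three steps. The first absorbs nearly all of the load, the second makes the remainder integral, and the third absorbs the remainder.

\textbf{Step 1: the layers.} We process the digits of the layers in order. At each moment a row is either \emph{full}, with load $r$, or \emph{open}. The open rows are those that avoid certain values in the processed digits. They all carry the same load $w_i$ of each type $i$. Put
$$\Delta=r-\sum_{i\in E}w_i,\qquad\omega=\frac r{4n}.$$
Initially all rows are open, $w_i=1$ and $\Delta=r-e$.

Consider a digit of a layer of width $R$, and put $R'=LR/(L-1)$. A node $i\in E$ of its group \emph{participates} if $w_i\ge\omega+2r/R$. Let $A$ be the number of participants. Each open row whose value in this digit is a main value of a participant $i$ receives $\Delta$ units of type $i$, and so becomes full. These units are taken evenly from the rows that agree with it in all other digits and remain open. There are $LR-A(L-1)=(L-1)(R'-A)$ such rows. Hence the load $w_i$ of each participant drops by
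$$\delta=\frac\Delta{R'-A}\le\frac{2r}R,$$
and $\Delta$ is multiplied by $R'/(R'-A)$. Note that $\delta$ equals the new value of $\Delta$ divided by $R'$. The loads $w_i$ never increase, and they never fall below $\omega$. We claim that after all the layers,
\begin{equation}\label{eqw}
\omega\le w_i<2\omega\qquad\text{for all }i\in E .
\end{equation}

First consider the initial layers, where $R=Lr$. Call such a layer complete if all $e$ nodes participate in it. A complete layer multiplies $\Delta$ by a factor between $\exp(e/R')$ and $(1-e/R')^{-1}\le L/(L-1)$. Since $r-e\le\Delta\le r$, the number of complete initial layers is at most $R'\Lambda_e/e\le R'\Lambda_h/h<m$. At the start of the first incomplete layer, some node $i$ has $w_i<\omega+2/L$. In each earlier layer, every node lost at least $1-1/L$ times as much as node $i$. So at this moment every $j\in E$ has
$$w_j\le1-(1-1/L)(1-w_i)\le w_i+1/L<\omega+4r/R .$$
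In particular $w_j\le1/2$, and $\Delta\ge r/2$ from now on.

Next suppose that all $w_j<\omega+4r/R$ before the eight layers of width $R$. Each participation in them removes at least $\Delta/R'\ge r/(4R)$. After these layers, therefore, all $w_j<\omega+2r/R$. This is the same hypothesis for width $2R$. The final width is at least $8n$, which proves \eqref{eqw}.

\textbf{Step 2: rounding.} Number the processed digits $1,\dots,c$. The open rows are the pairs $(y,v)$, where $y$ ranges over a product set $\Omega=\Sigma_1\times\dots\times\Sigma_c$ and $v$ is any value of the last digit. Each $\Sigma_\gamma$ contains the spare value $z_\gamma$ of some node $i_\gamma\in E$. Put $u_i=Qw_i/r$, so that $M/4\le u_i<M/2$.

The total load is divisible by $r$, because $Q$ is, and each full row carries $r$. So the load on the open rows, divided by $r$, is an integer. This integer is $|\Omega|\sum_iu_i$. Expand it in mixed radix as
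$$|\Omega|\sum_{i\in E}u_i=\sum_{\gamma=0}^cd_\gamma\prod_{\gamma'>\gamma}|\Sigma_{\gamma'}|,\qquad d_0\ge0,\quad 0\le d_\gamma<|\Sigma_\gamma|\ \ (\gamma\ge1),$$
and define the integer-valued function
$$\kappa(y)=d_0+\sum_{\gamma=1}^cd_\gamma\,\mathbf 1[y_1=z_1,\dots,y_\gamma=z_\gamma].$$
Its average over $\Omega$ is $\sum_iu_i$, and its values lie in $[d_0,d_0+B]$.

Let $\kappa_\gamma$ be the average of $\kappa$ over the digits $\gamma+1,\dots,c$, so that $\kappa_0=\sum_iu_i$ and $\kappa_c=\kappa$. As a function of $y_\gamma$, the difference $\kappa_\gamma-\kappa_{\gamma-1}$ has mean zero, and it is nonpositive for $y_\gamma\ne z_\gamma$. We can therefore add $\frac rQ(\kappa_\gamma-\kappa_{\gamma-1})(y)$ to the load of type $i_\gamma$ on every open row $(y,v)$, by moving load along digit $\gamma$ to the value $z_\gamma$. Do this for $\gamma=1,\dots,c$. Each load changes in total by at most $rcB/Q\le rB^2/Q<\omega$, so the moves are possible. Now row $(y,v)$ carries load $\frac rQu_i(y)$ of type $i$, where
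$$|u_i(y)-u_i|\le B^2,\qquad\sum_{i\in E}u_i(y)=\kappa(y).$$

Fix $i_0\in E$. Put $\ell_i(y)=\lfloor u_i\rfloor$ for $i\ne i_0$, and define the integer $\ell_{i_0}(y)$ by $\sum_i\ell_i(y)=\kappa(y)$. Then $|\ell_i(y)-u_i|\le B+e\le2B$, and hence
\begin{equation}\label{eql}
|\ell_i(y)-u_i(y)|\le3B^2,\qquad M/8\le\ell_i(y)\le M .
\end{equation}

\textbf{Step 3: the last digit.} Fix $y\in\Omega$, and write $u_i,\ell_i,\kappa$ for the values of these functions at $y$. For each $i\in E$, \emph{select} the rows $(y,v)$ in which $v$ is one of the first $\ell_i$ values owned by $i$. In total $\kappa$ rows are selected. Put
$$\tau_i=\frac{r(u_i-\ell_i)}\kappa+\frac{r\ell_i}{2Q},\qquad\tau=\sum_{i\in E}\tau_i=\frac{r\kappa}{2Q}.$$
By \eqref{eql}, we have $\ell_i\kappa/(4Q)\ge M/(256n)\ge3B^2\ge|u_i-\ell_i|$. It follows that
$$0\le\tau_i\le\frac{3r\ell_i}{4Q}\le\frac{ru_i}Q .$$
So every selected row can keep $\tau_i$ units of each type $i$. The rest of the load of type $i$ on the $Q$ rows $(y,v)$ amounts to
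$$ru_i-\kappa\tau_i=\ell_i(r-\tau).$$
Move it evenly to the $\ell_i$ rows selected for $i$. Every selected row now carries $\tau+(r-\tau)=r$, and the other open rows carry nothing.

Let $S$ consist of the full rows and the selected rows. We have proved (C2). For (C1), it is enough to show that a row of $S$ stays in $S$ when we change one digit whose value is not owned by a node of $E$. A row is full exactly when one of its digits has a main value of a participant, and such a digit is not changed. In a selected row $(y,v)$, the value $v$ is not changed, and a changed digit has $y_\gamma\ne z_\gamma$. The new row is either full or of the form $(y',v)$ with $y'\in\Omega$ and $\kappa(y')\ge\kappa(y)$. In the second case $\ell_i(y')\ge\ell_i(y)$ for all $i$, so the row is selected.
\end{IEEEproof}

To rebuild $E$, one accesses the rows $S$ of every surviving node and solves the equations of those rows.

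\subsection{MDS Property and Column Length}

\begin{thm}\label{upper}
Let $n>r>h\ge1$. Over every finite field with more than $\sum_{e=1}^r\binom ne$ elements there is a linear $(n,n-r)$ MDS array code that optimally rebuilds every set of at most $h$ nodes, with
$$\ln p=O\Big(\frac nh\Lambda_h\ln r\Big).$$
If $r\to\infty$ and $n/r\to\infty$, one can achieve $\ln p\le(1+o(1))\frac nh\Lambda_h\ln r$, uniformly in $h$.
\end{thm}

\begin{IEEEproof}
Use Construction \ref{cn}. Consider the $rp\times rp$ submatrix of the parity-check matrix formed by any $r$ nodes. Since $a\to_ia$, the $r$ equations of each row can be matched with the $r$ elements of that row. So the determinant of this submatrix is a nonzero polynomial.

Multiply these $\binom nr$ determinants by the determinants that Lemmas \ref{crit} and \ref{flow} give for all nonempty $E$ with $|E|\le h$. Each factor has degree at most one in each indeterminate, and there are fewer factors than field elements. A nonzero polynomial whose degree in each variable is less than the field size has a point where it does not vanish \cite[Lemma 2.1]{Alon}. At such a point the code is MDS, and every $E$ is rebuilt optimally.

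It remains to count the rows. Put $x=n/r>1$. Since $L\ge16$, we have $2^{j^*}\le x$. There are $O(L\ln r+\ln n)$ layers, each with $O(L^2n)$ values, so $\ln Q=O(\ln(Ln))$. Thus
\begin{align*}
\ln p&=m\Big\lceil\frac xL\Big\rceil\ln(L^2r)+8\sum_{j=0}^{j^*}\Big\lceil\frac x{2^jL}\Big\rceil\ln(2^jL^2r)+\ln Q\\
&=m\Big\lceil\frac xL\Big\rceil\ln(L^2r)+O\Big(\frac xL\ln(Lr)+\ln(2x)\ln(Lxr)\Big).
\end{align*}
Recall that $r\Lambda_h/h\ge1$, so $x\ln r\le\frac nh\Lambda_h\ln r$. For $L=16$ we have $m=O(r\Lambda_h/h)$, and the error term is $O(x\ln r)$. This proves the first bound.

For the second bound take $L=\min\{\lceil\ln r\rceil,\lceil\sqrt x\rceil\}$, which tends to infinity. Then $m\sim Lr\Lambda_h/h$, $\lceil x/L\rceil\sim x/L$ and $\ln(L^2r)\sim\ln r$. The error term is $o(x\ln r)$.
\end{IEEEproof}

We can now combine the two bounds.

\begin{IEEEproof}[Proof of Theorem \ref{main}]
The upper bounds follow from Theorem \ref{upper}, since $n\le4k/3$ in (i) and $n\sim k$ in (ii).

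For the lower bounds write $p=p^*(n,k,h)$. Corollary \ref{single} gives $\ln p\ge\frac{k-1}r\ln r$. By \eqref{eqconv} this proves (i) when $r$ is bounded by any absolute constant. For large $r$ it gives $\ln k\le\frac kr\ln r\le2\ln p$, so $\ln p\ge\frac13\ln(kp)$. Then (i) follows from Theorem \ref{lower} with $e=h$ and from \eqref{eqconv}. In (ii) we have $\ln k=o(\frac kr\ln r)=o(\ln p)$ and $k-1-h\sim k$, and Theorem \ref{lower} applies directly.
\end{IEEEproof}

\section{Summary}\label{sec5}

For $k\ge3r$ we determined, up to an absolute constant in the exponent, the column length needed to rebuild up to $h$ erasures with the optimal ratio. To handle all erasure patterns, the length $\exp(\Theta(k\ln^2r/r))$ is necessary and sufficient, compared with $r^{k-1}$ for zigzag codes. For growing $r$ and $k/r$ we also found the leading constant whenever $r-h\ge r^{1-o(1)}$.

Three questions remain open. First, when $r-h$ is smaller than $r$ by a fixed power of $r$, our two constants differ, by a factor of at most $4$. We conjecture that the upper bound in Theorem \ref{main}(ii) is the true value in this range too, but we have not proved it.

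Second, the coefficients of our codes are not explicit, the field is large, and the constants in Construction \ref{cn} are not optimized. The gain over earlier codes therefore appears only when $r$ is large enough. Explicit versions over small fields, with good parameters for small $r$, would be useful.

Finally, the construction also has optimal repair bandwidth, but the lower bound applies only to access. It would be interesting to know whether shorter columns suffice when the surviving nodes may compute before they transmit.

\end{document}
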